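\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Adm}{{\rm Adm}}
\newcommand{\Perm}{{\rm Perm}}
\newcommand{\Waff}{W_{\rm aff}}
\newcommand{\Saff}{S_{\rm aff}}
\newcommand{\ba}{\bar{\bf a}}
\newcommand{\bb}{{\bf b}}

\title{Vertexwise admissibility by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Haines and He that the admissible, strongly admissible and strongly permissible sets agree at every parahoric level. One inclusion is obtained by folding the apartment along a single gallery. The other follows from a symmetry of obtuse cones, which also gives the compatibility of admissible sets with parahoric level. Only textbook facts about affine Weyl groups are used.
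\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\widetilde W=X_*\rtimes W$ be the extended affine Weyl group of a based reduced root datum, and let $\mu\in X_*$ be dominant. The admissible set of Kottwitz and Rapoport \cite{KR} is
$$
\Adm(\mu)=\{x\in\widetilde W \mid x\le t_{w\mu}\ \text{for some } w\in W\}.
$$
It indexes the strata of special fibers of local models with Iwahori level; see \cite{PRS}. Haines and Ng\^o \cite{HN} found conditions on the vertices of an alcove which force admissibility. Haines and He \cite{HH} showed that these conditions are also necessary, extended them to parahoric level, and deduced the vertexwise admissibility conjecture of Pappas, Rapoport and Smithling. Recent uses of their results include \cite{YZZ, Yu}. Admissible sets can also be described by weights in the quantum Bruhat graph, through Schremmer's analysis of the affine Bruhat order \cite{Sch}; see \cite{HSY, LRVW}.

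The purpose of this note is to prove the theorem of Haines and He directly from the definitions. None of the results just mentioned will be assumed.

\subsection{Obtuse cones}
Let $\ba$ be the base alcove in $V=X_*\otimes\mathbb R$, and let $\tau_\mu$ be the element of length zero in $\Waff t_\mu$ (see \S\ref{notation_sec} for notation). Given $w\in W$, write a wall $H$ as $\{\langle\alpha,\cdot\rangle=k\}$ with $\alpha\in wR_+$, and put $H^{w+}=\{\langle\alpha,\cdot\rangle\ge k\}$. Reflecting in $H$ a point or an alcove which lies in $H^{w+}$ is a step in the \emph{$w$-opposite direction}. The \emph{obtuse cone} $B(q,w)$ consists of the points reached from $q\in V$ by finitely many such steps, possibly none.

\begin{defn}[\cite{HN,HH}]\label{sets_defn}
Let $J\subseteq\Saff$, and let $W_J$ be the group it generates.
\begin{enumerate}
\item $\Adm^J(\mu)=W_J\Adm(\mu)W_J$.
\item $\Adm^{st}(\mu)$ consists of those $x\in\Waff\tau_\mu$ for which, for each $w\in W$, the alcove $x(\ba)$ is reached from $t_{w\mu}(\ba)$ by steps in the $w$-opposite direction.
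\item $\Perm^{st,J}(\mu)$ consists of those $x\in\Waff\tau_\mu$ with $x(a)\in B(a+w\mu,w)$ for all $w\in W$ and all vertices $a$ of $\ba$ fixed by $W_J$.
\end{enumerate}
\end{defn}

In the degenerate case where $R$ is reducible and $W_J$ is infinite, (3) has to be read one irreducible factor at a time; see \S\ref{reducible_sec}.

\subsection{The main theorem}

\begin{theorem}[{Haines--He \cite[Theorem 1.3]{HH}}]\label{main}
For every dominant $\mu\in X_*$ and every $J\subseteq\Saff$,
$$
\Adm^{st}(\mu)W_J=\Perm^{st,J}(\mu)=\Adm^J(\mu).
$$
For $J=\emptyset$ this reads $\Adm^{st}(\mu)=\Perm^{st,\emptyset}(\mu)=\Adm(\mu)$.
\end{theorem}

\subsection{Outline of proof}\label{outline_sec}
We treat all points of $V$ alike. For $a\in V$ put
$$
P_\mu(a)=\bigcap_{w\in W}B(a+w\mu,w).
$$
For a finite subset $F$ of the closure of $\ba$, let $W(F)\subseteq\Waff$ be the subgroup fixing every point of $F$, and put
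$$
\Perm^{st}_F(\mu)=\{x\in\Waff\tau_\mu\mid x(a)\in P_\mu(a)\ \text{for all } a\in F\}.
$$
We prove two inclusions.
\begin{itemize}
\item $\Perm^{st}_F(\mu)\subseteq\Adm(\mu)W(F)$ (Proposition \ref{hard_prop}). We walk from a distant alcove through $\ba$ to $t_{w\mu}(\ba)$, and at each wall we fold $V$ onto the side we enter. The foldings that move the alcove of $x$ tell us which letters to delete from a reduced word for $t_{w\mu}$.
\item $W(F)\Adm(\mu)W(F)\subseteq\Perm^{st}_F(\mu)$ (Proposition \ref{easy_prop}). This rests on the symmetry $gP_\mu(a)=P_\mu(ga)$ for $g\in\widetilde W$.
\end{itemize}
The theorem follows on taking for $F$ first a point of $\ba$, and then a set of vertices.

\subsection{Relation to earlier proofs}
The proof in \cite{HH} draws on the theory of acute cones of alcoves and on the comparison lemmas of \cite[\S\S5--6]{HN}. It also needs a parabolic extension \cite[\S3.1]{HH} of Deodhar's criterion \cite[Lemma 3.6]{Deo}, and a separate argument \cite[\S5]{HH} for the identity $\Adm^J(\mu)=\Adm(\mu)W_J$, first proved by He \cite[Theorem 6.1]{He}.

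We simplify this in two ways. First, Lemma \ref{fold_lem} alone replaces the acute cones of alcoves, the comparison lemmas and Deodhar's criterion, and minimal coset representatives never appear. Second, He's identity no longer needs an argument of its own, because $P_\mu(a)$ is stable under the stabilizer of $a$. Thus every level is handled by the same words as the Iwahori level.

Several ideas are borrowed. Lemma \ref{fold_lem} is the classical lifting property of the Bruhat order (property Z of \cite{Deo}), restated for points in terms of Tits's foldings. The choice of $w$ in Proposition \ref{hard_prop} and the use of a distant alcove come from \cite[\S6]{HN}. The second half of our walk is a geometric form of the induction by which Deodhar's criterion is proved. Parts (2) and (3) of Lemma \ref{P_lem} are pointwise versions of the arguments of \cite[\S4]{HH}.

\subsection{Applications}
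In \S\ref{appl_sec} we recover two consequences drawn by Haines and He. The first is the combinatorial form of the vertexwise admissibility conjecture, and the second is additivity.

\begin{cor}[{\cite[Theorems 7.1 and 1.4]{HH}, \cite[Theorem 5.1]{He}}]\label{appl_cor}
Let $\mu,\nu\in X_*$ be dominant.
\begin{enumerate}
\item If $K$ is the intersection of a nonempty family $\mathcal J$ of subsets of $\Saff$, then $\Adm^K(\mu)=\bigcap_{J\in\mathcal J}\Adm^J(\mu)$.
\item $\Adm^J(\mu)\,\Adm^J(\nu)=\Adm^J(\mu+\nu)$ for all $J\subseteq\Saff$.
\end{enumerate}
\end{cor}

\section{Notation}\label{notation_sec}

\subsection{}
We write $R\supseteq R_+$ for the roots and the positive roots, $\mathcal C\subseteq V$ for the dominant chamber, $t_\lambda$ for translation by $\lambda\in X_*$, and $cl$ for closure. A \emph{wall} is a hyperplane $H=\{\langle\alpha,\cdot\rangle=k\}$ with $\alpha\in R$ and $k\in\mathbb Z$. Its reflection is $s_H(p)=p-(\langle\alpha,p\rangle-k)\alpha^\vee$. Its two \emph{sides} are the \emph{closed} half-spaces it bounds.

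As in \cite{HH}, $\ba$ is the alcove in $-\mathcal C$ whose closure contains $0$. The reflections in the walls of $\ba$ form the set $\Saff$ of Coxeter generators of the affine Weyl group $\Waff$. We have $\widetilde W=\Waff\rtimes\Omega$, where $\Omega$ is the stabilizer of $\ba$, and the Bruhat order $\le$ is transported from $\Waff$ to each coset $\Waff\tau$ with $\tau\in\Omega$.

Throughout, $v$ is a fixed point of the open alcove $\ba$, and $F$ is a finite subset of $cl(\ba)$.

\subsection{}
We use the following standard facts; see \cite[Chapters 4 and 5]{Hum} and \cite[V.3, VI.1--2]{Bou}.
\begin{enumerate}
\item[(A)] A minimal gallery crosses only the walls separating its ends, each of them once. A reduced expression $y=s_1\cdots s_n\tau$, with $s_i\in\Saff$ and $\tau\in\Omega$, gives a minimal gallery $(s_1\cdots s_i(\ba))_{0\le i\le n}$ from $\ba$ to $y(\ba)$.
\item[(B)] The Bruhat order is generated by the relations $s_Hx<x$, where $H$ separates $\ba$ from $x(\ba)$. The elements $\le y$ are those obtained by deleting some of the $s_i$ from a reduced expression of $y$.
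\item[(C)] $W(F)$ is generated by the elements of $\Saff$ which it contains.
\item[(D)] If $w\in W$ and $\lambda\in W\mu$, then $w\mu-\lambda$ is a sum of coroots $\alpha^\vee$ with $\alpha\in wR_+$.
\end{enumerate}

\subsection{}
We write $p\preceq_w q$ for $p\in B(q,w)$. Thus $\preceq_w$ is the reflexive and transitive relation on $V$ generated by
$$
s_Hq\preceq_w q\qquad\text{if } q\in H^{w+}.
$$
For an alcove $\bb$, let $\le_\bb$ be the reflexive and transitive relation on $V$ generated by
$$
s_Hq\le_\bb q\qquad\text{if $q$ lies in the side of $H$ not containing $\bb$}.
$$
An element $g=t_\lambda\eta\in X_*\rtimes W$ permutes the walls and carries $H^{w+}$ to $(gH)^{\eta w+}$. Hence
\begin{equation}\label{equiv_eq}
p\preceq_w q\iff gp\preceq_{\eta w}gq,\qquad\qquad p\le_\bb q\iff gp\le_{g\bb}gq.
\end{equation}
In particular, translations by $X_*$ preserve $\preceq_w$. A point of $cl(\bb)$ lies in the side of $H$ not containing $\bb$ only if it lies on $H$. Hence
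\begin{equation}\label{min_eq}
p\le_\bb q\ \text{ and }\ q\in cl(\bb)\quad\Longrightarrow\quad p=q.
\end{equation}

\section{On folding along a gallery}

In this section we prove the first inclusion of \S\ref{outline_sec}. Only one of the $|W|$ cones is needed.

\begin{prop}\label{hard_prop}
Let $x\in\Waff\tau_\mu$, and choose $w\in W$ with $x(v)\in v+w\,cl(\mathcal C)$. If $x(a)\preceq_w a+w\mu$ for all $a\in F$, then $x$ agrees on $F$ with some $x'\le t_{w\mu}$. Consequently
$$
\Perm^{st}_F(\mu)\subseteq\Adm(\mu)W(F).
$$
\end{prop}

Let $\bb$ and $\bb'$ be adjacent alcoves, and let $H$ be the unique wall separating them. The \emph{folding} attached to the step from $\bb$ to $\bb'$ is the map $\pi:V\to V$ which is the identity on the side of $H$ containing $\bb'$, and is $s_H$ on the other side.

\begin{lemma}\label{fold_lem}
If $p\le_\bb q$, then $\pi p\le_{\bb'}\pi q$.
\end{lemma}

\begin{proof}
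We may assume that $p\le_\bb q$ is a generating relation, with $p=s_{H'}q$. If $H'=H$, then $\pi p=\pi q$. Otherwise $H'$ does not separate $\bb$ from $\bb'$, so $p\le_{\bb'}q$. Also $s_Hp\le_{\bb'}s_Hq$ by \eqref{equiv_eq}. Now $\pi p$ is whichever of $p$ and $s_Hp$ lies in the side of $H$ containing $\bb'$. Therefore
$$
\pi p\le_{\bb'}p\le_{\bb'}q\qquad\text{and}\qquad \pi p\le_{\bb'}s_Hp\le_{\bb'}s_Hq,
$$
and $\pi q$ is one of $q$ and $s_Hq$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hard_prop}]
Put $y=t_{w\mu}$. For each $a\in F$ choose a chain of reflections realizing $x(a)\preceq_w y(a)$. Only finitely many walls $H$ occur. If $\gamma\in X_*$ is deep enough in $w\mathcal C$, the alcove $\bb=\ba-\gamma$ lies outside $H^{w+}$ for all of them. The same chains then show that
$$
x(a)\le_\bb y(a)\qquad\text{for all } a\in F.
$$
We now walk from $\bb$ to $\ba$ and on to $y(\ba)$, applying Lemma \ref{fold_lem} at every step.

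From $\bb$ to $\ba$, follow any minimal gallery. Each wall $H$ that we cross separates $v-\gamma$ from $v$. So we enter the side containing $v$, and this side is $H^{w+}$. It contains $v+w\,cl(\mathcal C)$, hence $x(v)$ and $y(v)$, hence the closures of $x(\ba)$ and $y(\ba)$. So these foldings move neither $x(a)$ nor $y(a)$, and we arrive with $x(a)\le_{\ba}y(a)$.

From $\ba$ to $y(\ba)$, follow the gallery of a reduced expression $y=s_1\cdots s_n\tau_\mu$. Let $\pi_i$ be the $i$-th folding. The reflection in its wall is $r_i=s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$. We always enter the side containing $y(\ba)$, so every $\pi_i$ fixes $y(a)$. We therefore arrive with
$$
\pi_n\cdots\pi_1x(a)\le_{y(\ba)}y(a)\qquad\text{for all } a\in F,
$$
and by \eqref{min_eq} these are equalities.

On any one closed alcove, $\pi_i$ acts as $1$ or as $r_i$. So there are $e_i\in\{0,1\}$ such that $\pi_n\cdots\pi_1$ acts on the whole closure of $x(\ba)$ as $r_n^{e_n}\cdots r_1^{e_1}$. Thus $x$ agrees on $F$ with
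$$
x'=r_1^{e_1}\cdots r_n^{e_n}\,y=s_1^{1-e_1}\cdots s_n^{1-e_n}\,\tau_\mu .
$$
By (B) we have $x'\le y$. Finally, $x'^{-1}x$ lies in $\Waff$ and fixes $F$ pointwise, so $x\in x'W(F)$.
\end{proof}

\section{On the symmetry of obtuse cones}

In this section we prove the second inclusion.

\begin{prop}\label{easy_prop}
$W(F)\Adm(\mu)W(F)\subseteq\Perm^{st}_F(\mu)$.
\end{prop}

\begin{lemma}\label{P_lem}
Let $a\in V$.
\begin{enumerate}
\item $gP_\mu(a)=P_\mu(ga)$ for all $g\in\widetilde W$.
\item $a+\lambda\in P_\mu(a)$ for all $\lambda\in W\mu$.
\item If $p\in P_\mu(a)$, and $p$ and $a$ lie in opposite sides of a wall $H$, then $s_Hp\in P_\mu(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{equiv_eq}, $g=t_\lambda\eta$ maps $B(a+w\mu,w)$ onto $B(ga+\eta w\mu,\eta w)$. Intersect over all $w$.

(2) By (D), it suffices to show that $q-\alpha^\vee\preceq_w q$ for $q\in V$ and $\alpha\in wR_+$. Write $\langle\alpha,q\rangle=k+\epsilon$ with $k\in\mathbb Z$ and $0\le\epsilon<1$. Reflect $q$ in the wall $\langle\alpha,\cdot\rangle=k$, and then in the wall $\langle\alpha,\cdot\rangle=k-1$. The result is $q-\alpha^\vee$. Both steps are in the $w$-opposite direction, since $k+\epsilon\ge k$ and $k-\epsilon\ge k-1$.

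(3) Fix $w\in W$. One of $p$ and $a$ lies in $H^{w+}$. If $p$ does, then $s_Hp\preceq_w p\preceq_w a+w\mu$. If $a$ does, then $s_Ha\preceq_w a$. Since $s_Hp\in P_\mu(s_Ha)$ by (1), we get
\[
s_Hp\preceq_w s_Ha+w\mu\preceq_w a+w\mu. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{easy_prop}]
Let $a\in F$. The condition $x(a)\in P_\mu(a)$ holds for each $x=t_{w\mu}$, by Lemma \ref{P_lem}(2). It passes from $x$ to $s_Hx$ whenever $H$ separates $\ba$ from $x(\ba)$, by Lemma \ref{P_lem}(3). So by (B) it holds for all $x\in\Adm(\mu)$. For such $x$ and for $u,u'\in W(F)$, Lemma \ref{P_lem}(1) gives
\[
uxu'(a)=ux(a)\in uP_\mu(a)=P_\mu(a). \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{}
Propositions \ref{hard_prop} and \ref{easy_prop} together give
\begin{equation}\label{F_eq}
\Adm(\mu)W(F)=\Perm^{st}_F(\mu)=W(F)\Adm(\mu)W(F).
\end{equation}

First take $F=\{v\}$, so that $W(F)=1$. An element $x\in\Waff\tau_\mu$ is determined by either of $x(\ba)$ and $x(v)$, and these lie in the same side of every wall. So $\Perm^{st}_F(\mu)=\Adm^{st}(\mu)$, and \eqref{F_eq} says that $\Adm^{st}(\mu)=\Adm(\mu)$.

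Next take $F=F_J$, the set of vertices of $\ba$ fixed by $W_J$, so that $\Perm^{st}_F(\mu)=\Perm^{st,J}(\mu)$. (If the root datum is not semisimple, a vertex is a minimal facet, and we choose one point in each. This changes nothing, since an element of $\Waff$ which preserves a facet fixes it pointwise.) The theorem now follows from \eqref{F_eq}, provided that $W(F_J)=W_J$.

This equality is clear if $J=\Saff$. Suppose that $W_J$ is finite. The alcove $\ba$ is a product of simplices and a vector space, and $J$ omits at least one wall of each simplex. So each $s\in\Saff\setminus J$ moves some vertex fixed by $W_J$, and (C) gives $W(F_J)=W_J$. This proves the theorem whenever $W_J$ is finite or $R$ is irreducible.

\subsection{}\label{reducible_sec}
It remains to treat reducible $R$ with $W_J$ infinite. For each irreducible factor $R_i$, let $V_i$ be the quotient of $V$ by the common kernel of the roots in $R_i$, and let $\mu_i\in V_i$ be the image of $\mu$. The coset $\Waff\tau_\mu$ is the product of the corresponding cosets for the $(R_i,\mu_i)$. Each wall comes from just one $V_i$, and its reflection acts trivially on the others. So $\Adm(\mu)$, $\Adm^{st}(\mu)$ and $W_J=\prod_i W_{J_i}$ are products as well. In this case $\Perm^{st,J}(\mu)$ means $\prod_i\Perm^{st,J_i}(\mu_i)$, and the theorem follows from the irreducible case. \qed

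\begin{Remark}
This reading cannot be avoided. Take type $A_1\times A_1$ and $\mu=0$, and let $J$ consist of both simple affine reflections of the first factor. No vertex of $\ba$ is fixed by $W_J$, so the literal condition in Definition \ref{sets_defn}(3) is empty, whereas $\Adm^J(0)=W_J\ne\Waff$.
\end{Remark}

\section{Proof of Corollary \ref{appl_cor}}\label{appl_sec}

The deductions are those of \cite[\S\S6--7]{HH}, in the present notation.

\begin{proof}
(1) By \S\ref{reducible_sec} we may assume that $R$ is irreducible. Put $F=\bigcup_{J\in\mathcal J}F_J$. Then $W(F)=\bigcap_J W_J=W_K$ and $\Perm^{st}_F(\mu)=\bigcap_J\Perm^{st}_{F_J}(\mu)$. Now apply \eqref{F_eq} to $F$ and to each $F_J$.

(2) Let $x\in\Adm(\mu)$ and $x'\in\Adm(\nu)$. Then $xx'(v)\in xP_\nu(v)=P_\nu(x(v))$, so for all $w\in W$,
$$
xx'(v)\preceq_w x(v)+w\nu\preceq_w v+w(\mu+\nu).
$$
Hence $xx'\in\Adm^{st}(\mu+\nu)=\Adm(\mu+\nu)$. Conversely, lengths add in the product $t_{w\mu}t_{w\nu}$, so (B) gives $\Adm(\mu+\nu)\subseteq\Adm(\mu)\Adm(\nu)$. This settles $J=\emptyset$. The general case follows, because $W_J\Adm(\nu)W_J=\Adm(\nu)W_J$.
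\end{proof}

\end{document}
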